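\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{On the free boundary of the Parabolic Fractional Obstacle Problem: a dichotomy and analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the obstacle problem associated with $(\partial_t-\Delta)^s$, $0<s<1$, it is shown that at every free boundary point either the space-time gradient vanishes at least linearly, or the free boundary is a $C^{1,\alpha}$ hypersurface nearby. No density or monotonicity assumption is made. Furthermore, for analytic obstacles, the free boundary is proved to be analytic in space and of Gevrey class $2$ in time wherever its tangent plane is not horizontal. Both the linear rate and the Gevrey exponent are optimal.
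\end{abstract}

\section{Introduction}

Diffusion through a semi-permeable membrane, in a medium whose conductivity is a power of the distance to the membrane, leads to the problem
$$\min\{(\partial_t-\Delta)^su,\ u-\psi\}=0,\qquad 0<s<1.$$
The case $s=\frac12$ is the parabolic Signorini problem. Athanasopoulos, Caffarelli and Milakis \cite{ACM2} obtained the optimal space regularity of $w=u-\psi$. Their main theorem on the free boundary states that it is $C^{1,\alpha}$ in space-time near a point $z$ under two conditions: the coincidence set has positive parabolic density at $z$, and
\begin{equation}\label{ell}
l(z):=\limsup_{r\to0}\ r^{-1-s}\sup_{B^*_r(z)}|w|
\end{equation}
is positive and finite, $B_r^*$ being the Euclidean ball in space-time.

Near regular points, where $w$ grows exactly like the power $1+s$ of the parabolic distance, $C^{1,\alpha}$ regularity was obtained by local methods in \cite{DGPT}, \cite{PZ}, \cite{BDGP2}, and $C^\infty$ regularity in \cite{BSZ}, \cite{HT}. Analyticity is known for the stationary problem (see \cite{KPS}, \cite{KRS}). For the parabolic one it was raised as a question in \cite{BSZ}. Beyond regular points, the closest result known to us is that of Carducci, Colombo and Torres-Latorre \cite{CCT}: if $s=\frac12$ and the solution is increasing in time, the whole free boundary is a $C^1$ graph.

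In \S\ref{prel} and \S\ref{basic} we collect the known facts to be used and formulate the problem. In \S\ref{dich}, by means of a two-phase monotonicity formula valid for all $s$, we prove that each derivative of $w$ in space-time either vanishes linearly at a given point or has a sign around it. In \S\ref{quot} we show that in the second case the quotients of derivatives are H\"older continuous, whatever the coincidence set may be. This gives our first main result (Theorem \ref{main1}): \emph{the free boundary is a $C^{1,\alpha}$ hypersurface near every point where $|\nabla_xw|+|w_t|$ is not bounded by a multiple of the parabolic distance.} The linear rate cannot be improved. The same theorem removes the condition $l<\infty$ of \cite{ACM2} for all $s$, and the density condition as well for $s\le\frac12$. It also improves the $C^1$ regularity of \cite{CCT} to $C^{1,\alpha}$. In \S\ref{time} we deduce estimates for the time derivative which need no density assumption. Finally, in \S\ref{anal} we prove the second main result (Theorem \ref{main2}), which answers the question of \cite{BSZ} for every $s$: \emph{for analytic obstacles the free boundary is analytic in space and Gevrey of order $2$ in time near regular points, and the order $2$ is optimal.}

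We do not decide whether $l>0$ alone suffices when $s>\frac12$, and we do not determine the best $\alpha$ at points with a horizontal tangent plane.

\section{Preliminaries}\label{prel}

Let $n\ge1$ and $\g=1-2s$. We write $X=(x,y)\in\R^n\times\R$ and $Z=(X,t)$, and call $\{y=0\}$ the thin space. All functions are even in $y$. For $b>-1$ set
$$L_bv=v_t-|y|^{-b}\dv(|y|^b\nabla v),\qquad L=L_\g,\qquad \nabla=\nabla_X.$$
Equations and inequalities are meant in the weak sense. Thus $Lv=0$ across the thin space includes the vanishing of the flux $\partial_y^\g v=\lim_{y\to0^+}y^\g v_y$. The cylinders $Q_r=\{|x|<r,\ |y|<r,\ |t|<r^2\}$ are the balls of a parabolic distance $d(\cdot,\cdot)$, and $Q_r'=Q_r\cap\{y=0\}$. Finally $d\nu_t=c\,t^{-(n+1+\g)/2}e^{-|X|^2/4t}|y|^\g dX$ is the probability measure given by the fundamental solution of $L$.

\begin{prop}[see \cite{CS}]\label{sub}
If $v\ge0$ and $Lv\le\delta$ in $Q_2$, then
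$$\sup_{Q_1}v+\|\nabla v\|_{L^2(Q_1,|y|^\g)}\le C\big(\|v\|_{L^2(Q_2,|y|^\g)}+\delta\big).$$
An entire nonnegative subsolution of polynomial growth which vanishes at one time vanishes at all later times.
\end{prop}

\begin{prop}[{\cite[Theorem 1.1]{AFV}}]\label{schauder}
If $b>-1$, $0<\beta<1$ and $L_bv=\partial_{x_n}f$ in $Q_1$, then, in parabolic H\"older norms,
$$\sup_{Q_{1/2}}|v|+\|\nabla v\|_{C^\beta(Q_{1/2})}\le C\big(\|v\|_{L^2(Q_1,|y|^b)}+\|f\|_{C^\beta(Q_1)}\big).$$
\end{prop}

Differentiating in $(x,t)$ and integrating the equation in $y$, one sees that solutions of $Lv=0$ are smooth. In the same way, solutions in $\{y\ne0\}$ with zero trace are $|y|^{2s}$ times a smooth function. Both statements come with interior estimates.

The next proposition is the classical Hermite--Laguerre expansion.

\begin{prop}\label{OU}
On even functions, the form $2t\int|\nabla f|^2d\nu_t$ has the eigenvalues $0,1,2,\dots$ in $L^2(\nu_t)$, with eigenfunctions polynomial in $(x,y^2)$. The first two eigenspaces consist of the constants and of the linear functions of $x$. On functions with zero trace, the eigenfunctions are $|y|^{2s}$ times such polynomials. Consequently, a solution in $\{y\neq0,\ t<0\}$ of polynomial growth is a polynomial in $(x,y^2,t)$ if its flux vanishes, and $|y|^{2s}$ times such a polynomial if its trace vanishes.
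\end{prop}

Throughout, $d$ alone denotes the distance to the point under consideration, and suprema are essential suprema. Constants may depend on the solution unless otherwise stated.

\section{Formulation of the problem and basic properties of solutions}\label{basic}

By the extension formula of \cite{NS}, \cite{ST}, it is enough to study weak solutions of the local problem
\begin{equation}\label{P}
Lu=0\ \text{ in }Q_1\cap\{y\ne0\},\qquad \min\{u-\psi,\,-\partial_y^\g u\}=0\ \text{ on }Q_1'.
\end{equation}
We assume that $\psi(x,t)\in H^{4,2}$, that is, its derivatives up to parabolic order $4$ are bounded. Set $w=u-\psi$ and $F=(\Delta_x-\partial_t)\psi$. The coincidence set is $\Lambda=\{w=0\}\cap Q_1'$, and the free boundary $\Gamma$ is its boundary in $Q_1'$. The function $F$ is Lipschitz in $(x,t)$, and $Lw\ge F$ with equality off $\Lambda$.

\begin{prop}[{\cite[Theorem A and \S3]{BDGP2}}]\label{known}
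In $Q_{1/2}\cap\{y\ge0\}$, $\nabla_xu$ and $y^\g u_y$ are H\"older continuous and $u_t$ is bounded, with norms controlled by $\|u\|_{L^2(Q_1,|y|^\g)}+\|\psi\|_{H^{4,2}}$. At a free boundary point $|w|\le Cd^{1+s}$, and hence by scaling $|\nabla_xw|\le Cd^s$.
\end{prop}

We write $h\in\cS(\delta)$ if $h$ is locally bounded, $|Lh|\le\delta$ in $\{y\ne0\}$, and $Lh^\pm\le\delta$ across the thin space.

\begin{lemma}\label{deriv}
For every vector $\zeta$ in the $(x,t)$ variables, $\partial_\zeta w\in\cS(C|\zeta|)$ locally.
\end{lemma}

\begin{proof}
We argue as in \cite{PZ}. The quotient $h_\varepsilon=(w(\cdot+\varepsilon\zeta)-w)/\varepsilon$ is continuous. At a point where $h_\varepsilon>0$, the translated function is off its coincidence set, so $Lh_\varepsilon\le C|\zeta|$ nearby. Hence $Lh_\varepsilon^+\le C|\zeta|$, and similarly for $h^-_\varepsilon$. Let $\varepsilon\to0$, using Proposition \ref{sub}.
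\end{proof}

By Proposition \ref{sub}, a locally bounded sequence $h_k\in\cS(\delta_k)$ with $\delta_k\to0$ has a subsequence converging to some $H\in\cS(0)$. The convergence is locally uniform in $\{y\ne0\}$, the gradients converge weakly, and
\begin{equation}\label{usc}
\limsup_k\sup_{Q_r(Z)}h_k^\pm\le C\sup_{Q_{2r}(Z)}H^\pm .
\end{equation}
Moreover,
\begin{equation}\label{pos}
\text{an entire $H\in\cS(0)$ of polynomial growth with $H\ge0$, $H\not\equiv0$, is positive in $\{y\ne0\}$.}
\end{equation}
Indeed, if $H$ vanished at such a point, it would vanish at all earlier times by the strong maximum principle, and then identically by Proposition \ref{sub}.

The following lemma is a version of a familiar one (see \cite{ACS}, \cite{DGPT}).

\begin{lemma}\label{positivity}
There is $\eta=\eta(n,s)\in(0,\frac14)$ with the following property, where $\cK=Q_{1/2}\cap\{|y|\ge\eta\}$. Let $m>0$, and let $h$ be continuous off the thin space and satisfy in $Q_{1/2}$
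$$Lh\ge-m\ \text{ for }y\ne0,\qquad Lh^-\le m,\qquad h\ge-\tfrac m{32}.$$
If $h\ge m$ on $\cK$, then $h\ge m|y|^{2s}$ in $Q_{1/4}$.
\end{lemma}

\begin{proof}
Take $m=1$, $A=\frac{n+1}{1+\g}$, and $\eta$ with $A\eta^2+\eta^{2s}\le\frac1{32}$. For $(x_0,t_0)\in Q'_{1/4}$ and $\sigma>0$ let
$$P=\sigma+|x-x_0|^2+t_0-t-Ay^2-|y|^{2s}\quad\text{in }D=\{|x-x_0|<\tfrac14,\ |y|<\eta,\ t_0-\tfrac1{16}<t\le t_0\}.$$
Then $LP\ge1$. Near the thin space $P>0$, so there $(h+P)^-=(h^--P)^+$. Hence $(h+P)^-$ is a subsolution in $D$. It vanishes near the parabolic boundary, so $h+P\ge0$. Evaluate at $(x_0,y,t_0)$ and let $\sigma\to0$.
\end{proof}

In the next lemma the scales are selected as in \cite{CRS}.

\begin{lemma}\label{blow}
Let $\beta>0$, $h\in\cS(Cr^{\beta-2})$ in $Q_r$ for all small $r$, and $S(r)=\sup_{Q_r}|h|$. Suppose $\limsup_{r\to0}r^{-\beta}S(r)=\infty$. Then there are $r_k\to0$ with $r_k^{-\beta}S(r_k)\to\infty$ such that $h_k=h(r_kX,r_k^2t)/S(r_k)$ converges to an entire $H\in\cS(0)$ with
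$$|H|\le2R^\beta\ \text{ in }Q_R\ \text{ for }R\ge1,\qquad H(\cdot,t)\not\equiv0\ \text{ for }t\le-4.$$
If $H(\cdot,t_i)\ge0$ for a sequence $t_i\to-\infty$, then $h\ge c|y|^{2s}$ near the origin for some $c>0$.
\end{lemma}

\begin{proof}
Choose $r_k\ge\frac1k$ at which $r^{-\beta}S(r)$ is at least half of its supremum over $r\ge\frac1k$. This gives the growth bound, and the right hand sides for $h_k$ tend to zero. By \eqref{usc}, $H\not\equiv0$ in $Q_2$, and Proposition \ref{sub} gives the claim for $t\le-4$. Under the last hypothesis $H^-\equiv0$, again by Proposition \ref{sub}. By \eqref{usc} and \eqref{pos}, $h_k^-\to0$ uniformly in $Q_{1/2}$ while $h_k\ge c>0$ on $\cK$. Lemma \ref{positivity} applies for large $k$.
\end{proof}

\section{A dichotomy for the derivatives}\label{dich}

The monotonicity formula of this section rests on an eigenvalue inequality. For $\g=0$ it is the Gaussian form of the Friedland--Hayman inequality (see \cite{C93}, \cite{BJ}). For $\g<0$ the measure $\nu_t$ is not log-concave, and the usual proofs by symmetrization or contraction do not apply. The argument below works for every $\g>-1$.

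\begin{lemma}\label{FH}
Let $R(f)=2t\int|\nabla f|^2d\nu_t\big/\int f^2d\nu_t$. If $f_\pm\in H^1(\nu_t)$ are nonnegative, not identically zero, and $f_+f_-=0$, then $R(f_+)+R(f_-)\ge2$.
\end{lemma}

\begin{proof}
Take $t=\frac12$ and $\|f_\pm\|=1$, all norms being those of $L^2(\nu_{1/2})$. Write $f=f_+-f_-=c+p\cdot x+\varphi$, with $\varphi$ orthogonal to the affine functions of $x$, and set $m=2c^2+|p|^2$. Since $\|\varphi\|^2=2-c^2-|p|^2$, Proposition \ref{OU} gives
$$R(f_+)+R(f_-)=\|\nabla f\|^2\ge|p|^2+2\|\varphi\|^2=4-m.$$
It remains to see that $m\le2$. With $\ell=2c+p\cdot x$ we have $m=\langle f,\ell\rangle\le\|\ell^+\|+\|\ell^-\|$. By Pr\'ekopa's theorem $\tau\mapsto\|(\tau+p\cdot x)^+\|$ is log-concave. Its values at $\tau=\pm2c$ are $\|\ell^\pm\|$, so
$$\|\ell^+\|\,\|\ell^-\|\le\|(p\cdot x)^+\|^2=\tfrac12|p|^2 .$$
Therefore $m^2\le\|\ell\|^2+|p|^2=4c^2+2|p|^2=2m$.
\end{proof}

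Fix a smooth cutoff function $0\le\chi(X)\le1$, supported in $\{|X|<\frac12\}$ and equal to $1$ near the origin. The next lemma is in the spirit of \cite{C93} and \cite{CK}.

\begin{lemma}\label{mono}
Let $h\in\cS(1)$ and $|h|\le1$ in $Q_1$. For $-\frac12\le t<0$ set
$$E_\pm(t)=\int(\chi h^\pm)^2d\nu_{|t|},\qquad e_\pm=(E_\pm+t^2)^{1/2}.$$
Then
$$\frac{e_+(t)e_-(t)}{|t|}\le C+C\int_{-1/2}^t\frac{e_+(\tau)+e_-(\tau)}{|\tau|}\,d\tau .$$
\end{lemma}

\begin{proof}
Test $Lh^\pm\le1$ with $\chi^2h^\pm$ times the backward fundamental solution. The terms containing $\nabla\chi$ are $O(e^{-c/|t|})$, and we obtain, in the sense of distributions,
\begin{equation}\label{energy}
E_\pm'\le-2\int|\nabla(\chi h^\pm)|^2d\nu_{|t|}+2\sqrt{E_\pm}+C|t|.
\end{equation}
Let $R_\pm=\min\{R(\chi h^\pm),2\}$, with $R_\pm=2$ if $E_\pm=0$. By Lemma \ref{FH}, $R_++R_-\ge2$. From \eqref{energy},
$$(e_\pm^2)'\le-\frac{R_\pm}{|t|}e_\pm^2+Ce_\pm,\qquad\text{so}\qquad\Big(\log\frac{e_+e_-}{|t|}\Big)'\le\frac C{e_+}+\frac C{e_-}.$$
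Multiply by $e_+e_-/|t|$ and integrate.
\end{proof}

We now state the main result of this section.

\begin{thm}\label{dichotomy}
Let $u$ solve \eqref{P}, let $z\in Q_1'$, and let $\zeta$ be a vector in the $(x,t)$ variables. Then, in a neighborhood of $z$, either $|\partial_\zeta w|\le Cd$, or one of the two functions $\pm\partial_\zeta w$ is at least $c|y|^{2s}$ with $c>0$.
\end{thm}

\begin{proof}
Assume that the second alternative fails. We may take $z=0$ and normalize $h=\partial_\zeta w$ as in Lemma \ref{mono}. That lemma gives $e_+e_-\le C|t|\,|\log|t||$.

Suppose that $r^{-\beta}S(r)$ is unbounded for $\beta=\frac12$, and let $r_k$, $H$ be given by Lemma \ref{blow}. By Fatou's lemma, for every $t<0$,
\begin{equation}\label{fatou}
\|H^+(\cdot,t)\|_{L^2(\nu_{|t|})}\|H^-(\cdot,t)\|_{L^2(\nu_{|t|})}\le\liminf_k\frac{(e_+e_-)(r_k^2t)}{S(r_k)^2}=0 .
\end{equation}
So $H$ has a fixed sign along some sequence $t_i\to-\infty$, and Lemma \ref{blow}, applied to $h$ or $-h$, contradicts our assumption.

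Hence $|h|\le Cd^{1/2}$ and $e_\pm\le C|t|^{1/4}$. Now Lemma \ref{mono} gives $e_+e_-\le C|t|$. With this bound \eqref{fatou} holds also for $\beta=1$, and the same argument shows $S(r)\le Cr$.
\end{proof}

\section{H\"older continuity of quotients of derivatives}\label{quot}

De Silva and Savin \cite{DS} compare positive caloric functions outside an arbitrary closed slit, with a time lag, and Step III below follows their approach. To iterate such a comparison one needs a backward Harnack inequality. We show that it is available at a positive proportion of the scales, and this is enough.

\begin{thm}\label{quotient}
There is $\alpha_0=\alpha_0(n,s)>0$ with the following property. Let $h_1=\partial_\zeta w$ satisfy $h_1\ge c|y|^{2s}$ near the origin, with $c>0$, and let $h_2$ be any first derivative of $w$ in $(x,t)$. Then $h_2/h_1$ is bounded near the origin, and
$$\osc_{Q_r(z)\cap\{y\ne0\}}\frac{h_2}{h_1}\le Cr^{\alpha_0}$$
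for all small $r$ and all $z$ in the thin space close to the origin.
\end{thm}

\begin{proof}
\textit{Step I: Boundedness.} Apply Lemma \ref{positivity} to $(Kh_1\pm h_2)(rX,r^2t)$ with $m=\frac12Kc(\eta r)^{2s}$. The right hand side is $O(Kr^2)$ and the negative part is $O(1)$. So the hypotheses hold if we fix $r$ small and then $K$ large. Thus $|h_2|\le Kh_1$ near the origin.

\textit{Step II: Good scales.} Let $r_k=4^{-k}r_0$ and $S_k=\sup_{Q_{r_k}(z)}h_1$, so that $cr_k^{2s}\le S_k\le C$. Call $k$ good if $S_j\le16^{k-j}S_k$ for all $j\le k$. This says that $\sigma_k=\log_4S_k+2k$ equals $\max_{j\le k}\sigma_j$. The running maximum increases only at good indices, and by at most $2$ each time, while $\sigma_k\ge(2-2s)k-C$. Hence there are at least $(1-s)k-C$ good indices below $k$.

Let $Z_0=(0,\frac12,-\frac12)$. There is $\delta_0=\delta_0(n,s)>0$ such that $H(Z_0)\ge\delta_0$ whenever $0\le H\in\cS(\delta_0)$ in $Q_{1/\delta_0}$, $\sup_{Q_1}H=1$, and $\sup_{Q_R}H\le16R^2$ for $1\le R\le1/\delta_0$. Otherwise we would obtain an entire limit which vanishes at $Z_0$ and is nontrivial by \eqref{usc}, contrary to \eqref{pos}. For all large good $k$, this applies to the function $H$ obtained by rescaling $h_1/S_k$ from $Q_{r_k}(z)$ to $Q_1$.

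\textit{Step III: Decay of the oscillation.} Let $m_k$ and $o_k$ be the infimum and the oscillation of $h_2/h_1$ in $Q_{r_k}(z)$. Let $k$ be large and good, and suppose $o_k\ge r_k^{1-s}$. Let $V$ be the rescaling of $(h_2-m_kh_1)/(o_kS_k)$. Then $0\le V\le H\le1$ in $Q_1$. By Lemma \ref{deriv}, all combinations of $V$ and $H$ with bounded coefficients belong to $\cS(Cr_k^{1-s})$.

Replacing $V$ by $H-V$ if necessary, we have $V(Z_0)\ge\delta_0/2$. The interior Harnack inequality gives $V\ge c_0$ on $\cK$, with $c_0=c_0(n,s)\in(0,1)$. For $\vartheta=c_0/64$, Lemma \ref{positivity} with $m=c_0/2$ yields $V\ge\vartheta H$ in $Q_{1/4}$. Therefore
$$o_{k+1}\le\max\{(1-\vartheta)o_k,\ r_k^{1-s}\}\qquad\text{for all large good }k.$$
The sequence $o_k$ is nonincreasing, and there are at least $\frac{1-s}2k-C$ good indices between $\frac{1-s}2k$ and $k$. Hence $o_k\le Cr_k^{\alpha_0}$.
\end{proof}

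\section{Free boundary regularity}\label{FB}

The two previous theorems suggest the following terminology.

\begin{defn}
A point $z\in\Gamma$ is \emph{monotone} if $\partial_\zeta w\ge c|y|^{2s}$ near $z$ for some $c>0$ and some vector $\zeta$ in the $(x,t)$ variables. It is \emph{regular} if $\zeta$ can be taken in the $x$ variables, and \emph{horizontal} if it is monotone but not regular.
\end{defn}

By Theorem \ref{dichotomy}, $z$ is regular unless $|\nabla_xw|\le Cd$. In particular the regular points of \cite{DGPT}, \cite{BDGP2} are regular in this sense.

\begin{thm}\label{main1}
Let $u$ solve \eqref{P}. Near a monotone point, $\Gamma$ is a $C^{1,\alpha}$ hypersurface in the $(x,t)$ variables, with $\alpha=\alpha(n,s)>0$. Its tangent plane is $\{t=\text{const}\}$ exactly at the horizontal points. A point $z\in\Gamma$ is monotone under any one of the following conditions:
\begin{enumerate}
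\item[(a)] $\limsup_{r\to0}r^{-1}\sup_{Q_r(z)}(|\nabla_xw|+|w_t|)=\infty$;
\item[(b)] $s\le\frac12$ and $0<l(z)\le\infty$;
\item[(c)] $0<l(z)\le\infty$ and $\limsup_{r\to0}|\Lambda\cap Q_r'(z)|/|Q'_r|>0$.
\end{enumerate}
\end{thm}

Only (b) for $s=\frac12$ and (c) for $s>\frac12$ require the Almgren--Poon frequency formula, which we recall. For $z=0$ let
$$\tilde w=w+\frac{y^2}{2(1+\g)}\big(F(0)+\nabla_xF(0)\cdot x\big),\qquad I(r)=\frac1{r^2}\int_{-r^2}^0\int(\chi\tilde w)^2d\nu_{|t|}\,dt .$$
Off $\Lambda$ we have $|L\tilde w|\le Cd^2$. As in Lemma \ref{deriv}, it follows that $\tilde w\in\cS(Cr^2)$ in $Q_r$.

\begin{prop}[{\cite[\S\S4--6]{BDGP1}}]\label{freq}
Suppose that the trace and the flux of $\tilde w$ both vanish at the origin, but not in a whole backward neighborhood of it. Suppose also that $\limsup_{r\to0}r^{-2\sigma}I(r)>0$ for some $\sigma<4$. Then $\log I(r)/\log r$ tends to a limit $2\kappa\le2\sigma$. Every sequence $r_k\to0$ has a subsequence along which $\tilde w(r_kX,r_k^2t)/I(r_k)^{1/2}$ converges in $\{t<0\}$ to a solution $V\not\equiv0$ with zero obstacle. This $V$ is parabolically homogeneous of degree $\kappa$, and $V(\cdot,-1)\in H^1(\nu_1)$.
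\end{prop}

By Proposition \ref{known} the convergence is locally uniform, and so is that of the fluxes. The frequency gap in the next lemma is known for the stationary problem \cite{FS}, \cite{CC}, and for $s=\frac12$ \cite{Col}. The proof uses the same idea.

\begin{lemma}\label{gap}
Let $V$ be as above, with $2\le\kappa\le2+2s$. Then either $\kappa=2$ and $V$ is a polynomial with zero flux, or $\kappa=2+2s$ and $V$ is $|y|^{2s}$ times a polynomial.
\end{lemma}

\begin{proof}
The function $\varphi(y)=\int V(x,y,-1)e^{-|x|^2/4}dx$ solves
$$\varphi''+\Big(\frac\g y-\frac y2\Big)\varphi'+\frac\kappa2\varphi=0\qquad\text{for }y>0,$$
and it is square integrable against $y^\g e^{-y^2/4}$. So it is a multiple of Tricomi's function with parameters $-\frac\kappa2$ and $1-s$, evaluated at $y^2/4$. Denoting Euler's function by $\boldsymbol\Gamma$,
$$\varphi=\lambda\big(A+B(y/2)^{2s}+O(y^2)\big),\qquad A=\frac{\boldsymbol\Gamma(s)}{\boldsymbol\Gamma(s-\kappa/2)},\quad B=\frac{\boldsymbol\Gamma(-s)}{\boldsymbol\Gamma(-\kappa/2)}.$$
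The trace of $V$ is nonnegative and its flux is nonpositive. Hence $\lambda A\ge0$, with equality only if the trace vanishes, and $\lambda B\le0$, with equality only if the flux vanishes. For $\kappa=2$ we have $B=0$, and for $\kappa=2+2s$ we have $A=0$. In these cases Proposition \ref{OU} gives the conclusion. For intermediate $\kappa$ both $A$ and $B$ are negative, so $\lambda=0$. Then trace and flux both vanish, and $V\equiv0$ by Proposition \ref{OU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
\textit{Step I: Monotone points.} Use orthogonal coordinates $(\hat z,\tau)$ in the thin space with $\tau$ along $\zeta$. By Theorem \ref{quotient}, $p=-\nabla_{\hat z}w/w_\tau$ is bounded and has H\"older continuous limits on the thin space. So $w(\cdot,y,\cdot)$ is nondecreasing in a cone of directions around $\zeta$, for $y\ne0$ and by continuity for $y=0$. Therefore $\Lambda=\{\tau\le g(\hat z)\}$ locally, with $g$ Lipschitz.

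Let $\alpha=\alpha_0/2$ and $z=(\hat z,g(\hat z))$. In $B^*_r(z)\subset Q_{\sqrt r}(z)$ we have $|p-p(z)|\le Cr^\alpha$. There $w$ is nondecreasing along every vector $(v,\ p(z)\cdot v+Cr^\alpha|v|)$. Moving backward from $z$, and forward from the points just above $z$, we find
$$|g(\hat z+v)-g(\hat z)-p(z)\cdot v|\le C|v|^{1+\alpha}.$$
Thus $g\in C^{1,\alpha}$, and a vector $v$ is tangent at $z$ exactly when $\partial_vw/\partial_\zeta w\to0$ at $z$. If this fails for a spatial vector $v$, then $\pm\partial_vw\ge c\,\partial_\zeta w$ near $z$, and $z$ is regular. Conversely, at a regular point the spatial vector $\zeta$ is not tangent.

\textit{Step II: Reduction.} Under (a), the point is monotone by Theorem \ref{dichotomy}. So let $z=0$, $l>0$ and $|\nabla_xw|+|w_t|\le Cd$. Interior estimates for $\nabla_xw$ give $|\Delta_xw(0,y,0)|\le C$. The trace and the flux of $w$ vanish at the origin, so integrating the equation in $y$ gives $|w(0,y,0)|\le Cy^2$. Hence $|w|\le Cd^2$. Since $l>0$, there are $r_k\to0$ with $\sup_{B^*_{r_k^2}}|w|\ge cr_k^{2+2s}$, while $|w(X,0)|\le Cr_k^4$ in this ball. It follows that
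\begin{equation}\label{wt}
\sup\{|w_t|:\ |X|\le r_k^2,\ |t|\le r_k^2\}\ge cr_k^{2s}.
\end{equation}
This is impossible if $s<\frac12$, so assume $s\ge\frac12$.

We also have $\sup_{Q_{r_k}}|\tilde w|\ge cr_k^{2+2s}$. Thus Lemma \ref{blow} applies to $\tilde w$ with any $\beta\in(2+2s,4)$, and gives $\limsup r^{-2\beta}I(r)=\infty$. Its limit is nontrivial in the past, so by Proposition \ref{OU} the trace and the flux of $\tilde w$ cannot both vanish in a backward neighborhood of the origin. Proposition \ref{freq} applies, with $2\le\kappa\le2+2s$, and Lemma \ref{gap} leaves two cases.

\textit{Step III: $\kappa=2+2s$.} By \eqref{wt}, Lemma \ref{blow} applies to $w_t$ with $\beta=1+s$. Let $H$ be the limit, and pass to a subsequence of the same scales along which $\tilde w$ blows up to some $V$. The flux of $V$ is a nonzero polynomial, so it is negative on an open set of full measure in $\{y=0,\ t<0\}$. Every compact subset of this set eventually lies in the interior of the rescaled coincidence sets. Hence $H$ has zero trace for $t<0$. Since $\beta<1+2s$, Proposition \ref{OU} gives $H=c|y|^{2s}$ for $t<0$. By Lemma \ref{blow} the origin is monotone.

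\textit{Step IV: $\kappa=2$.} The time derivatives of the rescalings in Proposition \ref{freq} are $O(r^3/I(r)^{1/2})=o(1)$. So every blow-up $V$ is independent of $t$, and the convergence holds for all times. The trace of $V$ is a nonzero, nonnegative quadratic form. Thus the rescaled coincidence sets accumulate only on a set $\{x\cdot e=0,\ y=0\}$. In particular $\Lambda$ has density zero, which excludes (c).

There remains (b) with $s=\frac12$. With $r_k$ as in \eqref{wt}, a subsequence of $h_k=w_t(r_kX,r_k^2t)/r_k$ converges to some $H$ with $|H|\le Cd$. This $H$ is caloric off a fixed subspace of codimension two in $X$, hence everywhere. So $H=p\cdot x$. By \eqref{usc}, $h_k\to0$ uniformly on $\{|X|\le r_k,\ |t|\le1\}$, and this contradicts \eqref{wt}.
\end{proof}

\begin{remark}
For $n\ge2$ the rate in (a) is optimal. The solution $x_1^2+x_2^2-\frac2{1+\g}y^2$ has a gradient that vanishes linearly, and its free boundary has codimension two in the thin space.
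\end{remark}

\begin{remark}
If $\psi$ does not depend on $t$ and $u_t>0$ for $y\ne0$, then all free boundary points are monotone, by Lemma \ref{positivity}. The whole free boundary is then locally a $C^{1,\alpha}$ graph $t=g(x)$. For $s=\frac12$ it was shown to be $C^1$ in \cite[Theorem 1.1]{CCT}.
\end{remark}

\begin{remark}
Horizontal points do occur under the hypotheses of \cite[Theorem 7.2]{ACM2}. Take $\psi=0$ and $u=|y|^{2s}\big(t+\frac{y^2}{4+4s}\big)$ for $t\le0$, continued for $t>0$ as a solution of $Lu=0$. Its trace is $c\,(t^+)^{1+s}$, so $0<l<\infty$ and $\Lambda=\{t\le0\}$. The Euclidean blow-up $c\,(t^+)^{1+s}$ is not among the profiles of \cite[Lemma 7.3]{ACM2}. For this reason (c) cannot be reduced to the theory of regular points.
\end{remark}

\section{Continuity of the time derivative}\label{time}

In \cite{ACM2} the H\"older continuity of $w_t$ is obtained at points of positive parabolic density. The continuity of $w_t^+$ is treated for $s=\frac12$ in \cite{ACM1}, and for the fractional heat operator it is left to future work in \cite{ACM3}.

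\begin{thm}
Let $u$ solve \eqref{P} and let $z\in\Gamma$. Then $w_t^+\to0$ at $z$. If $z$ is not horizontal, then $|w_t|\le Cd^s$ near $z$.
\end{thm}

\begin{proof}
At a regular point, $|w_t|\le C|\nabla_xw|\le Cd^s$ by Theorem \ref{quotient} and Proposition \ref{known}. At a point which is not monotone, $|w_t|\le Cd$ by Theorem \ref{dichotomy}. This proves the second claim.

Suppose that $w_t^+$ does not tend to zero at $z=0$. Then the origin is not regular, and Theorem \ref{dichotomy} gives $w_t\ge0$ and $|\nabla_xw|\le Cd$ nearby. By \eqref{energy}, $\int|\nabla(\chi w_t)|^2d\nu_{|t|}$ is integrable up to $t=0$. So a limit $H$ of $w_t(r_kX,r_k^2t)$ has $\nabla H=0$ for $t<0$, and is a constant there. The constant is positive, by \eqref{usc} and Proposition \ref{sub}. The traces $r_k^{-2}w(r_kx,0,r_k^2t)$ are locally uniformly Lipschitz. Any limit of them is nonnegative, vanishes at the origin, and has time derivative $H>0$ for $t<0$. This is absurd.
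\end{proof}

\section{Analyticity of the free boundary}\label{anal}

We say that $f(x,t)\in G^{1,2}$ if locally $|\partial_x^\mu\partial_t^jf|\le C^{1+|\mu|+j}|\mu|!\,(2j)!$ for all $\mu$ and $j$. Such functions are analytic in $x$ and Gevrey of order $2$ in $t$. The class contains all analytic functions. We write $x=(x',x_n)$.

\begin{thm}\label{main2}
Let $u$ solve \eqref{P} with $\psi\in G^{1,2}$. Near a regular point, after a rotation in $x$, $\Gamma=\{x_n=g(x',t)\}$ with $g\in G^{1,2}$. Even for $\psi=0$, $g$ need not belong to any Gevrey class of order less than $2$ in $t$.
\end{thm}

The series
$$\tilde\psi=\sum_{k\ge0}\frac{y^{2k}(\partial_t-\Delta_x)^k\psi}{\prod_{i=1}^k2i(2i-2s)}$$
converges for small $y$, and $L\tilde\psi=0$. Subtracting it from $u$ changes $w$ by $y^2$ times a smooth function, and this preserves regular points. So from now on $\psi=0$ and the origin is regular. By Theorem \ref{main1} we may assume that $w_n:=\partial_{x_n}w\ge c|y|^{2s}$ and $\Lambda=\{x_n\le g(x',t)\}$, with $g\in C^{1,\alpha}$ and $\nabla_{x'}g(0)=0$.

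Let $(\rho,\theta)$ be polar coordinates in the $(\xi,y)$ plane, and set
$$U=(\rho+\xi)^s,\qquad W=\frac{(\xi-s\rho)\,U}{1-s^2}.$$
Both functions vanish on the slit $\{\xi\le0,\ y=0\}$ and solve $Lv=0$ off it, and $W_\xi=U$. For $z=(x_z,t_z)\in\Gamma$, let $e(z)$ be the spatial unit normal pointing out of $\Lambda$.

\begin{lemma}\label{expansion}
There are $\beta\in(0,\alpha)$ and $C$ such that for every $z\in\Gamma$ near the origin, and some $a(z)\in[1/C,C]$,
$$|w-W_z|\le Cd^{1+s+\beta},\qquad\text{where }W_z=a(z)\,W\big(e(z)\cdot(x-x_z),y\big).$$
\end{lemma}

\begin{proof}
\textit{Step I: Expansion of $w_n$.} Let $\xi=e(z)\cdot(x-x_z)$ and $r_k=4^{-k}r_0$, with $r_0$ small. In $Q_{r_k}(z)$ the free boundary lies in $\{|\xi|\le Cr_k^{1+\alpha}\}$. Put $U_k^\pm=U(\xi\pm Cr_k^{1+\alpha},y)$. For $a,b\ge0$ the negative parts of $w_n-aU_k^-$ and $bU_k^+-w_n$ are subsolutions in $Q_{r_k}(z)$, because both terms solve the equation wherever the difference is negative. We construct $0<a_k\le b_k$ with
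\begin{equation}\label{trap}
a_kU_{k-1}^-\le w_n\le b_kU^+_{k-1}\quad\text{in }Q_{r_k}(z).
\end{equation}
For $k=1$ this follows from Lemma \ref{positivity}, with $a_1,b_1$ independent of $z$.

Assume \eqref{trap}. Set $\varepsilon_k=r_k^{\alpha s}$, and rescale $Q_{r_k}(z)$ to $Q_1$, dividing by $r_k^s$. Then $U_{k-1}^\pm$ and $U_k^\pm$ differ from $U$ by at most $C\varepsilon_k$. The functions $w_n-a_kU+Ca_k\varepsilon_k$ and $b_kU+Cb_k\varepsilon_k-w_n$ are nonnegative, and their sum is at least $(b_k-a_k)U$. By the Harnack inequality one of them, say the first, is at least $c(b_k-a_k)$ on $\cK$. Set
$$a_{k+1}=(1-K\varepsilon_k)a_k+\vartheta(b_k-a_k),\qquad b_{k+1}=(1+K\varepsilon_k)b_k .$$
Then
\begin{align*}
w_n-a_{k+1}U_k^-&\ge-Ca_k\varepsilon_k-C\vartheta(b_k-a_k)&&\text{in }Q_1,\\
w_n-a_{k+1}U_k^-&\ge(cK-C)a_k\varepsilon_k+(c-C\vartheta)(b_k-a_k)&&\text{on }\cK .
\end{align*}
Similarly $b_{k+1}U_k^+-w_n$ is at least $-Cb_k\varepsilon_k$ in $Q_1$ and at least $(cK-C)b_k\varepsilon_k$ on $\cK$. For $K$ large and $\vartheta$ small, Lemma \ref{positivity} gives \eqref{trap} for $k+1$. In the other case the term $\vartheta(b_k-a_k)$ is subtracted from $b_{k+1}$ instead.

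In both cases $a_{k+1}\ge(1-K\varepsilon_k)a_k$, $b_{k+1}\le(1+K\varepsilon_k)b_k$, and
$$b_{k+1}-a_{k+1}\le(1-\vartheta)(b_k-a_k)+2K\varepsilon_kb_k.$$
So $a_k$ and $b_k$ converge geometrically to a common limit $a_\infty\in[1/C,C]$, and $|w_n-a_\infty U|\le Cd^{s+\beta}$ for some $\beta\in(0,\alpha s)$.

\textit{Step II: Expansion of $w$.} Let $a(z)=a_\infty/(e(z)\cdot e_n)$ and $v=w-W_z$. By Step I and Theorem \ref{quotient}, $|\nabla_xv|\le Cd^{s+\beta}$ and $|v_t|\le Cd^s$. In the cylinder of radius $r/2$ centered at $z+re(z)$ we have $Lv=0$. Interior estimates for $\nabla_xv$ then give $|\Delta_xv|\le Cr^{s+\beta-1}$ in a smaller cylinder. Integrating the equation in $y$, we see that along the vertical segment $|y|\le r/4$ through its center $v$ varies by at most $Cr^{1+s+\beta}$. Together with the bounds on $\nabla_xv$ and $v_t$, this gives $\osc_{Q_{r/4}(z)}v\le Cr^{1+s+\beta}$.
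\end{proof}

We now take the level sets of $W$ as coordinates. That is, we define $\phi$ by
\begin{equation}\label{hod}
w\big(x',\ \xi+\phi(x',\xi,y,t),\ y,\ t\big)=W(\xi,y).
\end{equation}
This is the domain variation used for the thin one-phase problem in \cite{DR}. It differs from the Legendre transform of \cite{KPS}, \cite{KRS}. In the variables $(x',\xi,y,t)$ let $E=\{\rho=0\}$, $\omega=|y|^\g U^2$, and
$$Mv=v_t-\omega^{-1}\dv(\omega\nabla v),\qquad Tf=-U^{-1}\partial_\xi(Uf)=-\omega^{-1}\partial_\xi(\omega f)+\frac{s}{\rho}f .$$
The weight $\omega$ is doubling and equals $\rho$ times a function of $\theta$. Hardy's inequality $\int v^2\rho^{-2}\omega\le4\int|\nabla v|^2\omega$ therefore holds for compactly supported $v$.

The gradient of $\phi$ is not continuous at $E$, and we need norms that allow for this. For a set $D$ of size $r$ let $|f|_D=\sup_D|f|+r^\beta[f]_{C^\beta(D)}$. For $Z\notin E$ put
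$$\|f\|_{Z,\delta}=|f|_{Q_r(Z)},\qquad r=\min\{\delta,\rho(Z)/10\}.$$
For $z\in E$ let $A_r(z)=\{\frac r2<\rho<2r,\ |x'-x'_z|<r,\ |t-t_z|<r^2\}$ and
$$\|f\|_{z,\delta}=\sup_{r\le\delta}|f|_{A_r(z)}+\sup_{r\le\delta}(\delta/r)^\beta|f-f_z|_{A_r(z)},$$
where $f_z$ is the function of $\theta$ alone that makes this finite. If there is none, the norm is infinite. These norms are nondecreasing in $\delta$, and $\|f_1f_2\|_{Z,\delta}\le\|f_1\|_{Z,\delta}\|f_2\|_{Z,\delta}$ for every $Z$.

\begin{lemma}\label{hodograph}
Let $\varepsilon>0$ be small. After a parabolic dilation of $w$ and multiplication by a constant, \eqref{hod} defines a continuous function $\phi$ in $Q_5$, smooth off $E$ and equal to $g$ on $E$. It satisfies
\begin{equation}\label{eq}
M\phi=TN,\qquad N=\frac{|\nabla\phi|^2}{1+\phi_\xi},
\end{equation}
and $\|\nabla\phi\|_{Z,1}+\|N\|_{Z,1}\le C\varepsilon$ for $Z\in Q_2$, with $C$ independent of $\varepsilon$.
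\end{lemma}

\begin{proof}
Since Lemma \ref{expansion} is uniform in $z$, $a(z)$ is continuous. After the normalization we may therefore assume the following in $Q_{100}$, for all $z\in\Gamma$: $|a(z)-1|+|e(z)-e_n|\le\varepsilon$, $|w-W_z|\le\varepsilon d^{1+s+\beta}$, and $\Gamma$ lies within $\varepsilon d^{1+\beta}$ of the edge of the slit of $W_z$.

Translate $z$ to the origin and rescale a slight enlargement of $A_r$ to unit size. There $w$, $W_z$, $W$ are smooth where $\xi>0$ or $y\ne0$, and are $|y|^{2s}$ times smooth functions where $\xi<0$. Divide by $|y|^{2s}$ in the latter region. By \S\ref{prel}, $w-W_z=O(\varepsilon r^\beta)$ and $W_z-W=O(\varepsilon)$ in $C^4$. The $\xi$-derivative of $W$ is $U$, or $(\rho-\xi)^{-s}$ after the division, and is bounded below. The implicit function theorem gives $\phi$, as well as the function $P_z$ obtained by putting $W_z$ in place of $w$. In $C^2$ we have $P_z=O(\varepsilon)$ and $\phi-P_z=O(\varepsilon r^\beta)$. These local definitions of $\phi$ agree, because $w_n>0$ for $y\ne0$. By homogeneity, $\nabla P_z$ depends only on $\theta$. This proves the bound for $\nabla\phi$, and the bound for $N$ follows from the product inequality.

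Let $y\neq0$. Differentiating \eqref{hod}, at corresponding points we have
$$w_n=\frac U{1+\phi_\xi},\qquad w_t=-w_n\phi_t,\qquad\nabla_{x'}w=-w_n\nabla_{x'}\phi,\qquad w_y=W_y-w_n\phi_y .$$
If $\sum'$ runs over the variables $x'$ and $y$, a vector field $V$ transforms according to
$$(1+\phi_\xi)\dv V={\sum}'\partial_j\big((1+\phi_\xi)V_j\big)+\partial_\xi\Big(V_n-{\sum}'\phi_jV_j\Big).$$
Take $V=|y|^\g\nabla w$, and use $(1+\sum'\phi_j^2)/(1+\phi_\xi)=1-\phi_\xi+N$ and $\partial_y(|y|^\g W_y)=-|y|^\g U_\xi$. We get
$$(1+\phi_\xi)\dv(|y|^\g\nabla w)=-\dv(|y|^\g U\nabla\phi)-|y|^\g\nabla U\cdot\nabla\phi+|y|^\g\partial_\xi(UN).$$
The left side equals $-|y|^\g U\phi_t$, and \eqref{eq} follows for $y\ne0$. It holds across $y=0$ since $\phi$ is smooth and even off $E$. It holds across $E$ since $\nabla\phi$ and $N$ are bounded and $\{\rho<r\}$ has $\omega$-measure $O(r^3)$.
\end{proof}

We record two facts about the linear equation $Mv=Tf$. First, away from $E$ it reduces to Proposition \ref{schauder}. Indeed $L(Uv)=-\partial_\xi(Uf)$ off the slit, while near the slit $L_{2-\g}(\bar Uv)=-\partial_\xi(\bar Uf)$ with $\bar U=(\rho-\xi)^{-s}$. Second, if we test the equation with a bump function of $X$ at scale $r$, we see that the weighted mean of $v$ has time derivative at most $Cr^{-1}\sup(|\nabla v|+|f|)$. Hence, for any center $Z$,
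\begin{equation}\label{osc}
\osc_{Q_r(Z)}v\le Cr\sup_{Q_{2r}(Z)}\big(|\nabla v|+|f|\big).
\end{equation}

The following a priori estimate is proved by Simon's blow-up method \cite{Si}.

\begin{lemma}\label{linear}
Let $Mv=Tf$ in $Q_{30\delta}(Z)$, and suppose that $\|\nabla v\|_{Y,\delta/2}$ is bounded for $Y\in Q_{20\delta}(Z)$. Then, with $C=C(n,s,\beta)$,
$$\|\nabla v\|_{Z,\delta}\le CK,\qquad K:=\sup_{Y\in Q_{20\delta}(Z)}\|f\|_{Y,\delta/2}+\delta^{-1}\sup_{Q_{20\delta}(Z)}|v| .$$
\end{lemma}

\begin{proof}
Take $\delta=1$. If $\rho(Z)\ge1$, this is Proposition \ref{schauder}. If $0<\rho(Z)<1$, the norm at $Z$ is controlled by the norm at its projection on $E$. So it is enough to estimate $\|\nabla v\|_{0,1}$, assuming $d(Z,0)<1$. Comparing $f_0$ and $f_z$ on overlapping annuli of size $2d(z,0)$, we find
\begin{equation}\label{chain}
|f-f_0|_{A_r(z)}\le CK\big(r+d(z,0)\big)^\beta\qquad\text{for }z\in E\cap Q_8,\ r\le4 .
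\end{equation}
The same holds for $\nabla v$, with some finite constant.

\textit{Step I: The homogeneous part.} By \eqref{osc}, the functions $(v(rX,r^2t)-v(0))/r$ converge along a sequence $r\to0$. The limit has gradient $(\nabla v)_0$, so it equals $P+c(t)$ with $P=p\cdot x'+\rho\,\Theta(\theta)$. It satisfies $c'(t)=Tf_0-MP$. The right side is homogeneous of degree $-1$ in $X$ and the left side does not depend on $X$, so both vanish. Thus $\tilde v=v-v(0)-P$ solves $M\tilde v=T(f-f_0)$. By \eqref{osc} and \eqref{chain}, $\tilde v=O(d^{1+\beta})$.

\textit{Step II: Decay.} The function $J(r)=r^{-1-\beta}\big(\fint_{Q_r}\tilde v^2\big)^{1/2}$, with the mean taken with respect to $\omega$, is therefore bounded. We claim that
\begin{equation}\label{J}
\sup_{r\le4}J(r)\le C\big(J(4)+K\big).
\end{equation}
We use only the equation for $\tilde v$ and \eqref{chain}. If the claim fails, there is a sequence of such functions with $\sup J_k=1$ and $J_k(4)+K_k\to0$. Pick $r_k$ with $J_k(r_k)\ge\frac12$. Then $r_k\to0$. Set $V_k=\tilde v_k(r_kX,r_k^2t)/r_k^{1+\beta}$. The rescaled data tend to zero by \eqref{chain}. The energy inequality, in which the term $sf/\rho$ is handled by Hardy's inequality, bounds $\nabla V_k$ and $V_k/\rho$ in $L^2_{loc}(\omega)$. Together with Proposition \ref{schauder} away from $E$, this gives compactness in $L^2_{loc}(\omega)$. A limit $V\not\equiv0$ is an entire solution of $MV=0$ with $\fint_{Q_R}V^2\le R^{2+2\beta}$ for all $R>0$.

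Let $D^\mu=\partial_{x'}^{\mu'}\partial_t^j$ and $|\mu|=|\mu'|+2j$. Iterating the energy inequality,
\begin{equation}\label{growth}
\fint_{Q_R}|D^\mu V|^2\le C_\mu R^{2(1+\beta-|\mu|)}\qquad\text{for all }R>0 .
\end{equation}
Letting $R\to\infty$ with $|\mu|$ large, we see that $V$ is a polynomial in $(x',t)$. So some $D^\mu V\not\equiv0$ depends only on $(\xi,y)$, and solves $\dv(\omega\nabla\,\cdot)=0$. In the variable $\sigma=\cos\theta$, the angular part of this equation is the Jacobi operator with weight $(1-\sigma)^{-s}(1+\sigma)^s$, whose eigenvalues are $k(k+1)$, $k=0,1,\dots$. Each angular component of $D^\mu V$ is thus a combination of $\rho^k$ and $\rho^{-k-1}$. Since $\beta$ is not an integer, \eqref{growth} forces all components to vanish. This contradiction proves \eqref{J}.

\textit{Step III: Conclusion.} Let $\Pi=\sup_{A_1(0)}|P|$. Then $J(4)\le C(K+\Pi)$. By \eqref{chain}, \eqref{J} and Proposition \ref{schauder},
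$$|\nabla\tilde v|_{A_r(0)}+r^{-1}\sup_{A_r(0)}|\tilde v|\le Cr^\beta(K+\Pi)\qquad\text{for }r\le1 .$$
Since $P$ is homogeneous of degree one, $\Pi\le2K/r+Cr^\beta(K+\Pi)$. Fixing $r$ small, we get $\Pi\le CK$. Finally $\nabla P=\nabla v-\nabla\tilde v$ on $A_1(0)$, where Proposition \ref{schauder} applies to $v$. So $|\nabla P|_{A_1(0)}\le CK$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use the classical induction on shrinking domains (compare \cite{KN}).

\textit{Step I: The recursive inequality.} Let $\Phi=(\nabla\phi,N)$. The identity $N=|\nabla\phi|^2-\phi_\xi N$ expresses $N$ as a quadratic form in $\Phi$. Let $\tau(Z)$ be the distance from $Z$ to the complement of $Q_1$, and set
$$\delta_k(Z)=\frac{\tau(Z)}{100(k+1)},\qquad B_\mu=\sup_{Z\in Q_1}\tau(Z)^{|\mu|}\|D^\mu\Phi\|_{Z,\delta_{|\mu|}(Z)},\qquad B_k=\max_{|\mu|=k}B_\mu .$$
Then $B_0\le C\varepsilon$. Assume for the moment that all $D^\mu\Phi$ have locally bounded norms in $Q_2$, so that every $B_k$ is finite.

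Fix $|\mu|=k\ge1$ and $Z\in Q_1$, and write $\tau=\tau(Z)$, $\delta=\delta_k(Z)$. For $Y\in Q_{30\delta}(Z)$ and $i\le k$ we have $\tau(Y)^{-i}\le C\tau^{-i}$ and $\delta_i(Y)\ge\delta/2$. The function $v=D^\mu\phi$ solves $Mv=T(D^\mu N)$. By the Leibniz rule and the properties of the norms,
$$\|D^\mu N\|_{Z,\delta}+\sup_{Y\in Q_{20\delta}(Z)}\|D^\mu N\|_{Y,\delta/2}\le C\tau^{-k}\sum_{\lambda\le\mu}\binom\mu\lambda B_\lambda B_{\mu-\lambda}.$$

Next we bound $v$ in $Q_{20\delta}(Z)$. If $D^\mu$ contains a space derivative, then $\delta^{-1}|v|\le Ck\tau^{-k}B_{k-1}$. Otherwise $v=\partial_tv_1$, with $v_1$ a derivative of order $k-2$. Compare $v$ with its mean over a time interval of length $r^2$, where $r=\sigma\delta$ and $\sigma$ is small. By \eqref{osc} applied to $v$ and to $v_1$,
\begin{equation}\label{interp}
\delta^{-1}|v|\le\delta^{-1}\Big(\osc_{Q_r}v+r^{-2}\osc_{Q_r}v_1\Big)\le C\tau^{-k}\big(\sigma B_\mu+\sigma^{-1}k^2B_{k-2}\big).
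\end{equation}

Now apply Lemma \ref{linear} and take the supremum over $Z$. The terms containing $B_\mu$ on the right have coefficient $C(B_0+\sigma)$, with $C$ independent of $k$. They are absorbed once $\varepsilon$ and $\sigma$ are fixed small. Also $\sum_{|\lambda|=i}\binom\mu\lambda\le\binom ki$, because the coefficients of $(1+\varsigma)^{|\mu'|}(1+\varsigma^2)^j$ are dominated by those of $(1+\varsigma)^k$. With $B_{-1}=0$ we arrive at
\begin{equation}\label{rec}
B_k\le C\sum_{0<i<k}\binom kiB_iB_{k-i}+CkB_{k-1}+Ck^2B_{k-2}.
\end{equation}

\textit{Step II: Finiteness.} We justify the provisional assumption by induction on $k$. Write $D^\mu=\partial D^\lambda$, where $\partial$ is one of $\partial_{x_i}$, $\partial_t$. Repeat Step I in an arbitrary cylinder compactly contained in $Q_2$, with $\partial$ replaced by a difference quotient. For a fixed step, all norms are finite. In the discrete Leibniz rule, the two terms of top order again carry a factor of norm $O(\varepsilon)$. In all other terms, the difference quotient is an average of translates of a derivative which is already controlled. The bounds for $v$, including \eqref{interp}, hold for the same reason. So the top order terms can be absorbed, and the resulting bound is independent of the step. It passes to the limit, since the norms are lower semicontinuous.

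\textit{Step III: The Gevrey bound.} By \eqref{rec}, the series $\sum_{k\ge1}B_k\varsigma^k/k!$ is majorized by the solution $\mathcal B(\varsigma)$ of
$$\mathcal B=C\mathcal B^2+C(\varsigma+2\varsigma^2)(\mathcal B+B_0),\qquad\mathcal B(0)=0,$$
which is analytic near $\varsigma=0$. Hence $B_k\le C^{k+1}k!$. By the bounds for $v$ in Step I, $|D^\mu\phi|\le C^{k+1}k!$ in $Q_{1/2}$. Let $\rho\to0$. Since $k!\le2^k|\mu'|!\,(2j)!$, we conclude that $g\in G^{1,2}$.

\textit{Step IV: Optimality.} Let $u(\xi,y,t)$, with $\xi=x_n$, be the solution with zero obstacle in $\{\rho<1\}\times(-1,1)$ that equals $W+t^+U$ on the parabolic boundary. Then $u=W$ for $t\le0$. So the origin is regular, and the free boundary near it is $\xi=g(t)$, with $g=0$ for $t\le0$.

Let $k(\rho,t)$ be the radial caloric function in the unit ball of $\R^3$ which vanishes for $t\le0$ and has boundary values $t^+$. For small $t>0$ we have $k\ge e^{-C/t}$. Since $Mk=0$, the function $W+Uk$ solves the equation off the slit and vanishes on it. As $u$ is a supersolution which is nonnegative on the slit, $u\ge W+Uk$. In particular $g\le0$. By Lemma \ref{expansion}, for small $\xi,t>0$,
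$$e^{-C/t}\xi^s\le u(\xi,0,t)\le C\big(\xi+|g(t)|\big)^{1+s}.$$
Thus $g(t)\ne0$, and the choice $\xi=|g(t)|$ gives $|g(t)|\ge ce^{-C/t}$. On the other hand, a Gevrey function of order $\sigma\in(1,2)$ which vanishes for $t\le0$ is bounded by $C\exp(-ct^{-1/(\sigma-1)})$, by Taylor's formula. So $g$ belongs to no Gevrey class of order less than $2$.
\end{proof}

\end{document}
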